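\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cx}{\mathcal{C}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eff}{\mathit{eff}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\size}{\mathit{size}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\Cov}{\mathit{Cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Computing the Degree of Polynomial Termination\\
in VASS with Nested Zero Tests and Assignments}
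\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The polynomial running time of a vector addition system with states (VASS) can be determined automatically, provided that all counters start at the input size $n$ and are only incremented and decremented. Programs also initialize, copy and test their variables. We give a complete asymptotic analysis of VASS with nested zero tests and nested assignments, in which the input may be confined to some of the counters. The worst-case cost of such a system is either bounded, or in $\bigO(n^\alpha)$ and $\Omega(n^\alpha/\log^c n)$ for a rational $\alpha\ge 1$, or at least $2^{n^c}$ for some $c>0$. We present an algorithm that decides which case holds and computes $\alpha$. In particular, it is decidable whether the running time is polynomial, and whether it is $\bigO(n^\beta)$ for a given rational $\beta$. The form of the classification cannot be improved: every rational $\alpha\ge1$ occurs, and so do $\Theta(n^2/\log n)$ and $2^{\Theta(\sqrt n)}$. The proof describes the executions of the system by a computable semialgebraic set that is exact up to a polylogarithmic dilation.
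\end{abstract}

\section{Introduction}

\noindent{\em Asymptotic bounds for programs.}
A common way to bound the running time of a program is to abstract it into a nondeterministic counter system and to analyze that system. The analysis is \emph{complete} if it always finds the best asymptotic bound, so that precision is lost only in the abstraction. It is therefore important to know how expressive a model with a complete analysis can be.

\smallskip\noindent{\em Previous results for VASS.}
Br\'azdil, Chatterjee, Ku\v{c}era, Novotn\'y and Velan~\cite{BCKNV17} began this study for VASS (see also~\cite{BCKNVZ18}). They characterized linear termination time, and computed the exact polynomial degree for a subclass. Leroux~\cite{Ler18} proved that the termination time of a VASS is polynomial or at least exponential. Zuleger~\cite{Zul20}, for strongly connected VASS, and Ajdar\'ow and Ku\v{c}era~\cite{AK21}, in general, showed that in the first case it is $\Theta(n^k)$ for a computable integer $k$.

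\smallskip\noindent{\em Limitations of the previous results.}
In these works every counter starts at $n$, and no counter is ever reset, copied or tested for zero. An assignment has to be over-approximated by loops that move values between counters~\cite{AK21}. It was asked in~\cite{BCKNV17} whether a complete analysis is possible for richer models of programs. Sinn, Zuleger and Veith~\cite{SZV15} asked the same for deterministic difference constraint programs, the model with resets and copying that underlies the tool Loopus.

Exact answers in such models have to look different. Consider the following program with inputs $b,N\le n$, where \texttt{*} is a nondeterministic condition.
\begin{verbatim}
   while (b>0) { b--; c:=N; y:=0;
       while (b>0 && *) { b--; y++; z:=y;
           while (z>0 && c>0) { z--; c--; } } }
\end{verbatim}
Its worst-case running time is $\Theta(n^{3/2})$ (Example~\ref{ex:three}). No VASS has this termination time.

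\smallskip\noindent{\em Our contributions.}
We consider \emph{nested VASS}. Their counters are ordered, and a transition may test an initial segment of the counters for zero, or overwrite an initial segment with zeros or with values bounded by the remaining counters. This is the discipline followed by local variables in nested blocks, and the model contains the VASS with nested zero tests of Reinhardt~\cite{Rei08}. Only designated input counters start with values up to $n$, and transitions carry costs.
\begin{enumerate}
\item The worst-case cost of a nested VASS is bounded, or equal to $n^\alpha$ up to a polylogarithmic factor for a rational $\alpha\ge1$, or at least $2^{n^c}$. The case and the degree $\alpha$ are computable (Theorem~\ref{thm:main}). The upper bound $\bigO(n^\alpha)$ has no logarithmic factor, so membership in $\bigO(n^\beta)$ is decidable for every rational $\beta$.
\item This gives a complete analysis of polynomial degrees for deterministic difference constraint programs with nested resets (Corollary~\ref{cor:dcp}).
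\item Every rational $\alpha\ge 1$ is the degree of some nested VASS (Theorem~\ref{thm:degrees}). The logarithmic factor cannot be removed, and $2^{n^c}$ cannot be replaced by $2^{\Omega(n)}$ (Example~\ref{ex:three}).
\end{enumerate}
Without nesting, the problem is undecidable for tests as well as for resets. Our algorithm is not efficient, and no algorithm for this problem is primitive recursive (Remark~\ref{rem:limits}).

The main \emph{technical contribution} is Theorem~\ref{thm:pieces}. It replaces the linear programs of earlier work by semialgebraic sets. These sets ignore the order in which counters grow, so they may contain circular solutions, where a loop relies on a large value that the same loop produces. We show that such solutions can nevertheless be executed. A semialgebraic curve of solutions contains smaller copies of each of its points, and executing these copies in increasing order builds up the required values.

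\section{Preliminaries}

\subsection{Basic Notation}

Vectors are indexed by finite sets, usually of counters. Inequalities and the absolute value $|v|$ are componentwise, and $\|v\|$ is the maximum norm. A number used as a vector denotes the constant vector. We write $v|_Z$ for the restriction of $v$ to $Z$, and extend vectors by zeros when needed.

A set is \emph{semialgebraic} if it is first-order definable in $(\R,+,\cdot,<)$, and it is represented by a defining formula. A \emph{curve} is a semialgebraic map $z$ from $[1,\infty)$ to a real vector space. For $\tau\in\N$ we put $z_\tau=z(2^\tau)$. We use three classical facts; see~\cite{BCR98} for the first two.
\begin{itemize}
\item[(F1)] The first-order theory of the reals has effective quantifier elimination. If a semialgebraic set has a nonempty fibre over every $s\ge1$, then some curve selects a point from each fibre.
\item[(F2)] A real-valued curve $g$ is eventually zero, or $g(s)\sim as^\alpha$ for some $a\neq0$ and some rational $\alpha$. The exponent is computable: the Newton polygon of a polynomial vanishing on the graph of $g$ leaves finitely many candidates, and each can be tested by a first-order sentence.
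\item[(F3)] (Steinitz lemma~\cite{GS80}.) Let $m\in\R^D$ be positive. Finitely many vectors $x\in\R^D$ with $|x|\le m$ can be ordered so that every partial sum differs by at most $2Dm$ from a point of the segment between $0$ and the total sum.
\end{itemize}
If a real-valued curve $g$ is bounded below by a positive constant, then $\alpha\ge0$ in (F2). Hence there is a constant $C$ such that
\begin{equation}\label{eq:growth}
g_h\le C g_\tau\qquad\text{whenever } h\le\tau+1 .
\end{equation}

\begin{definition}
A \emph{$(K,\eta)$-dilation} of a curve $z$ \emph{at scale $\tau$} is a vector
\[
z'=Kz_\tau+\sum_{h\le\tau}\lambda_hz_h+e\qquad\text{with}\qquad\sum_{h\le\tau}|\lambda_h|+\|e\|\le\eta K .
\]
\end{definition}

Let $g$ be a linear form such that $g(z(s))$ is bounded below by a positive constant. By~\eqref{eq:growth}, if $\eta$ is small enough in terms of $g$ and $z$ alone, every such dilation satisfies
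\begin{equation}\label{eq:dil}
\tfrac12K\,g(z_\tau)\le g(z')\le 2K\,g(z_\tau).
\end{equation}

\subsection{Syntax and Semantics of Nested VASS}

\begin{definition}
A \emph{nested VASS} $\A$ has counters $1,\dots,d$ ranging over $\N$, a finite set of states, and finitely many transitions between states. Each transition carries a \emph{cost} in $\N$ and one of the following instructions, which change a valuation $v\in\N^d$ into $v'\in\N^d$.
\begin{itemize}
\item $\mathsf{add}(u)$ for $u\in\Z^d$: here $v'=v+u$.
\item $\mathsf{test}(\ell)$: it is enabled if $v(1)=\dots=v(\ell)=0$, and $v'=v$.
\item $\mathsf{copy}(\ell,\sigma)$ for $\sigma:\{1,\dots,\ell\}\to\{\ell+1,\dots,d\}\cup\{\bot\}$: for $i\le\ell$, the value $v'(i)$ is any number with $v'(i)\le v(\sigma(i))$, where $v(\bot)=0$. The other counters are unchanged.
\end{itemize}
Some states are \emph{initial}, some are \emph{final}, and some counters are \emph{inputs}.
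\end{definition}

Assignments are inequalities, as in difference constraint programs. In a system without tests larger values never disable a transition, so exact assignments give the same worst-case cost.

\subsection{Termination Complexity}

The \emph{complexity} $\Cx(n)\in\N\cup\{\infty\}$ of $\A$ is the supremum of the total costs of the computations that lead from an initial state to a final state, and start with all inputs at most $n$ and all other counters zero. We put $\sup\emptyset=0$.

If all costs are $1$ and all states are final, $\Cx$ is the \emph{termination complexity}. The setting of~\cite{BCKNV17} is, up to shifting $n$ by one, the case where moreover all states are initial, all counters are inputs, and only $\mathsf{add}$ is used. Other costs count the uses of one transition, or measure the maximal value of one counter by means of a final loop that decrements it.

\subsection{Programs}

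The proofs use a structured form of the model. \emph{Programs} are given by
\[
P\ ::=\ u\ \mid\ P;P\ \mid\ P+P\ \mid\ P^*\ \mid\ [P]_y ,
\]
where $u$ is an integer vector, called an \emph{update}, and the bracket binds a \emph{local} counter $y$. Let $\occ(P)$ be the set of unbound counters changed by some update of $P$. For $X\supseteq\occ(P)$, the program $P$ \emph{over $X$} defines a relation $\to_P$ on $\N^X$. An update adds its vector. The next three operators are composition, union and reflexive-transitive closure. Finally, $v\to_{[P]_y}v'$ if $P$ leads from $v$ to $v'$ with $y$ equal to zero at both ends. We write $[P]_Y$ for several nested brackets, and always rename local counters apart.

If $v\to_Pv'$, then $v'-v$ is an \emph{effect} of $P$. All programs are \emph{monotone}: $v\to_Pv'$ implies $v+r\to_Pv'+r$ for all $r\in\N^X$. A proof of the next lemma is in Section~\ref{sec:transl}.

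\begin{lemma}\label{lem:transl}
\emph{(a)} From a nested VASS one can compute a program $P$ over two counters $\size$ and $\cost$, which $P$ never decreases, such that
\[
\Cx(n)=\sup\{\delta(\cost)\mid \delta\text{ is an effect of $P$ and }\delta(\size)\le n\}.
\]
\emph{(b)} It is decidable whether a given program has an execution.
\end{lemma}

\section{Polynomial Termination Time}

\begin{theorem}\label{thm:main}
For every nested VASS, exactly one of the following holds.
\begin{itemize}
\item[(A)] $\Cx$ is bounded.
\item[(B)] $\Cx(n)\in\bigO(n^\alpha)$ and $\Cx(n)\in\Omega(n^\alpha/\log^cn)$ for a rational $\alpha\ge1$ and some $c\ge0$.
\item[(C)] There is $c>0$ such that $\Cx(n)\ge2^{n^c}$ for all sufficiently large $n$.
\end{itemize}
An algorithm decides which case holds and, in case~(B), computes $\alpha$.
\end{theorem}

Case~(C) includes the systems with $\Cx(n)=\infty$ for some $n$. The theorem is proved in Section~\ref{sec:pieces}.

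A deterministic difference constraint program~\cite{SZV15} labels each transition with at most one constraint $x'\le a+c$ per variable $x$. Here $c\in\Z$, and $a$ is a variable, a symbolic constant or a natural number. Unconstrained variables are dead and can be regarded as reset to zero. Call the program \emph{nested} if its variables can be ordered so that each transition constrains an initial segment of them by atoms $a$ outside this segment, and constrains every other variable by $x'\le x+c$. Such a transition is a $\mathsf{copy}$ followed by an $\mathsf{add}$, and the symbolic constants are inputs.

\begin{corollary}\label{cor:dcp}
For nested VASS, and in particular for nested deterministic difference constraint programs, it is decidable whether the running time, the number of uses of a given transition, or the value of a given counter is polynomially bounded. If so, there is a least real $\beta\ge0$ for which it is $\bigO(n^\beta)$, and this $\beta$ is rational and computable.
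\end{corollary}

\begin{example}\label{ex:three}
The program in the introduction is a nested VASS without tests, with the counter order $z,y,c,b,N$. Suppose that an iteration of the outer loop performs $r$ rounds of the middle loop. The numbers $r$ sum to at most $n$, and all steps outside the innermost loop take time $\bigO(n)$ together.

(i) In this iteration the innermost loop runs at most $\min(r^2,n)\le r\sqrt n$ times. Always choosing $r=\lceil\sqrt n\rceil$ attains this bound up to a constant factor. The termination complexity is $\Theta(n^{3/2})$.

(ii) Add \texttt{y++} to the innermost loop. The maximal number of its iterations in $r$ rounds now lies between $\min(2^r-1,n)$ and $\min(2^{r+1},n)$. For $r\ge1$ the latter is $\bigO(rn/\log n)$, and $r=\lceil\log_2n\rceil$ attains this. The termination complexity is $\Theta(n^2/\log n)$.

(iii) Add \texttt{N++} to the innermost loop as well. An outer iteration increases $N$ by at most $\min(N,2^{r+1})$. The iterations with $r\le\sqrt n$ add at most $n2^{\sqrt n+1}$ in total. There are at most $\sqrt n$ others, and each at most doubles $N$. Conversely, the $j$-th iteration can double $N$ using $j+\lceil\log_2n\rceil$ rounds, which can be done $\Omega(\sqrt n)$ times. The termination complexity is $2^{\Theta(\sqrt n)}$.
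\end{example}

\begin{theorem}\label{thm:degrees}
For every rational $\alpha\ge1$ there is a nested VASS without tests, with costs in $\{0,1\}$, such that $\Cx(n)\in\Theta(n^\alpha)$.
\end{theorem}
\begin{proof}
We build code $G_\alpha(N)$ that reads $N$, changes only its own counters, and has maximal cost $\Theta(N^\alpha)$, which is zero for $N=0$. Only \texttt{tick} has a cost, \texttt{loop} repeats its body any number of times, and counters declared further inside come earlier in the order. Let
\begin{align*}
G_1(N)&=\texttt{z:=N; loop\{z-{}-; tick\}},\\
G_{\alpha+1}(N)&=\texttt{z:=N; loop\{z-{}-; }G_\alpha(N)\texttt{\}},\\
G_{2-1/\alpha}(N)&=\texttt{b:=N; loop\{b-{}-; c:=N; x:=0; loop\{b-{}-; x++\}; }G'_\alpha(x)\texttt{\}},
\end{align*}
where in the last line $\alpha>1$, and $G'_\alpha$ is $G_\alpha$ with \texttt{c-{}-} added to every \texttt{tick}. There, an outer iteration costs at most $\min(\bigO(x^\alpha),N)=\bigO(xN^{1-1/\alpha})$, and the values of $x$ sum to at most $N$. Always choosing $x=\lfloor\varepsilon N^{1/\alpha}\rfloor$ for a small $\varepsilon>0$ gives the matching lower bound. In terms of $t=\alpha-1$, the two constructions are $t\mapsto t+1$ and $t\mapsto t/(t+1)$. By Euclid's algorithm, they generate every positive rational from $t=1$.
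\end{proof}

\begin{remark}\label{rem:limits}
Two counters that can be tested independently give a Minsky machine. With unrestricted resets to zero, boundedness of the counters is undecidable~\cite{DFS98}, and hence so is~(A). Finally, a nested VASS can simulate a VASS, test whether a target was reached, and then enter a loop of positive cost. So deciding~(A) is at least as hard as VASS reachability, which is not primitive recursive~\cite{CO21,Ler21}.
\end{remark}

\section{Semialgebraic Description of Executions}\label{sec:pieces}

We cover the relation of a program by finitely many pieces. Each piece has a semialgebraic set of pairs $(m,\delta)$, to be read as ``counter values of order $m$ suffice to add $\delta$ to a fixed base effect''.

\begin{definition}\label{def:piece}
Let $P$ be a program over $X$. A \emph{piece} of $P$ is a program $B$ over $X$ with ${\to_B}\subseteq{\to_P}$, together with a vector $b\in\Z^X$, a rational subspace $V\subseteq\R^X$, a constant $C_B$, and a semialgebraic set $S\subseteq[1,\infty)^X\times V$ that is upward closed in its first component. The following must hold.
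\begin{itemize}
\item[(P1)] The vector $b$ is an effect of $P$.
\item[(P2)] If $v\to_Bv'$, $e\in V$ and $\|e\|\le1$, then $(v+C_B,\ v'-v-b+e)\in S$.
\item[(P3)] For every curve $(m,\delta)$ in $S$ there are $\eta>0$ and integers $c,q\ge1$ with the following property. Let $\tau\in\N$ and $K\ge(\tau+2)^c$, and let $\delta'\in V\cap q\Z^X$ be a $(K,\eta)$-dilation of $\delta$ at scale $\tau$. Then $v\to_Pv+b+\delta'$ for every integer vector $v\ge cKm_\tau$.
\end{itemize}
\end{definition}

Condition (P2) says that $S$ contains every execution of $B$ with some room around it. In particular, all effects of $B$ lie in $b+V$. Condition (P3) says that the points of $S$ can be executed after a polylogarithmic dilation. It prescribes the effect exactly, because an enclosing loop may rely on exact cancellation between its iterations.

\begin{theorem}\label{thm:pieces}
For every program $P$ one can compute finitely many pieces of $P$ such that the union of their relations is $\to_P$.
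\end{theorem}

\begin{proof}[Proof sketch]
We write $P$ as a union of sequences of loops, and cover the loop bodies by pieces recursively. We refine these sequences, in the style of the reachability algorithms for VASS, until every counter in a loop is large at each end of the loop or can be pumped from there (Sections~\ref{sec:chains} and~\ref{sec:algorithm}). An execution of a loop is then averaged into a constant number of weighted iterations, which pass through one valuation where all counters are close to their maxima. This gives the set $S$ (Section~\ref{sec:sound}). To execute a point of a curve at scale $\tau$, we first execute the points at scales $0,1,\dots,\tau$, each of which supplies the counter values needed by the next. Their effects are subtracted from the main part, and this is why dilations allow the terms $\lambda_hz_h$ (Section~\ref{sec:real}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
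Take the program $P$ of Lemma~\ref{lem:transl} and its pieces, with data $(b_j,V_j,S_j)$. For real $s\ge1$, let $f(s)$ be the supremum of $0$ and of all $\delta(\cost)$ such that $\delta(\size)\le s$ and $(m,\delta)\in S_j$ for some $j$ and $m$. This function is nondecreasing and first-order definable. By (P1) we have $b_j\ge0$, so (P2) gives
\begin{equation}\label{eq:upper}
\Cx(n)\le f(n)+\bigO(1).
\end{equation}
Conversely, let $(m,\delta)$ be a curve in some $S_j$. Round $K\delta_\tau$ to the lattice in (P3), and enlarge $c$ so that the rounding error is at most $\eta K$. Then for all $\tau$ and all $K\ge(\tau+2)^c$, the program $P$ has an effect $K\delta_\tau+\bigO(1)$. Hence
\begin{equation}\label{eq:lower}
\Cx(n)\ge K\delta_\tau(\cost)-\bigO(1)\qquad\text{whenever}\qquad K\delta_\tau(\size)+\bigO(1)\le n .
\end{equation}
By (F1) we can decide which of the following three cases holds.

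If $f$ is identically zero, then (A) follows from~\eqref{eq:upper}.

Suppose that $f(s_0)=\infty$ for some $s_0$. By (F1), some $S_j$ contains a curve with $\delta(s)(\size)\le s_0$ and $\delta(s)(\cost)\ge s$. Using~\eqref{eq:lower} with $K=(\tau+2)^c$ and $\tau=\Theta(n^{1/c})$, we get $\Cx(n)\ge2^{\Omega(n^{1/c})}$. So (C) holds.

Otherwise $f(s)\sim as^\alpha$ with $a>0$ and a computable rational $\alpha\ge0$, and $\Cx(n)\in\bigO(n^\alpha)$. For a large $s_0$, some $S_j$ contains a curve with $\delta(s)(\size)\le s_0s$ and $\delta(s)(\cost)\ge f(s_0s)/2>0$. Taking $\tau=0$ and $K=\Theta(n)$ in~\eqref{eq:lower} gives $\Cx(n)\in\Omega(n)$, so $\alpha\ge1$. Taking $K=(\tau+2)^c$ and $2^\tau=\Theta(n/\log^cn)$ gives $\Cx(n)\in\Omega(n^\alpha/\log^{c(\alpha-1)}n)$. So (B) holds.
\end{proof}

\section{Technical Proofs}

\subsection{Proof of Lemma~\ref{lem:transl}}\label{sec:transl}

(a) Add an auxiliary counter $0$ at the beginning of the order. Replace $\mathsf{copy}(\ell,\sigma)$ by loops that decrement the counters $1,\dots,\ell$, a test of these counters, and the following code for every $i\le\ell$ with $\sigma(i)\ne\bot$. One loop decrements $\sigma(i)$ and increments both $0$ and $i$. A second loop decrements $0$ and increments $\sigma(i)$. Then counter $0$ is tested. This implements the instruction exactly.

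Next, add an initial phase with one loop for each set of inputs, which increments these inputs and $\size$. Let every original transition add its cost to $\cost$, and allow the counters $0,\dots,d$ to be emptied after a final state. We are now interested in the computations where $0,\dots,d$ are zero at both ends.

Give each of these counters a bracket, with $d$ outermost. Read $\mathsf{test}(\ell)$ as closing the brackets of $0,\dots,\ell$ and opening them again. This yields a finite graph labelled by updates and brackets, in which each vertex has a fixed set of open brackets. We eliminate the brackets from the inside out. By Kleene's theorem, the paths between an edge that opens $y$ and an edge that next closes $y$ are described by a program $P'$, and we replace them by one edge labelled $[P']_y$. The empty relation is expressed by $[y\texttt{-{}-}]_y$.

(b) Assign counters to the brackets by their depth. When a bracket closes, all deeper counters are zero. So a program is a VASS with nested zero tests, that is, with instructions $\mathsf{add}$ and $\mathsf{test}$ only. Arbitrary initial and final valuations are produced by extra loops. Reachability between two configurations of such a system is decidable~\cite{Rei08,GCL25}.\qed

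\subsection{Chains and Pumps}\label{sec:chains}

Fix a program $P$ over $X$. A \emph{chain} consists of a program
\begin{equation}\label{eq:chain}
[A_0;E_1^*;A_1;\dots;E_\rho^*;A_\rho]_Y
\end{equation}
whose relation is contained in $\to_P$, where each $A_i$ is a sequence of updates, and of the following data.
\begin{itemize}
\item For each $1\le i\le\rho$, a finite set $\B_i$ of pieces of $E_i$, viewed as a program over $Z_i=\occ(E_i)$.
\item For each $0\le i\le\rho$, a set $F_i\subseteq Y$ of \emph{fixed} counters with prescribed values at \emph{cut $i$}, the point just before $A_i$. We have $F_0=F_\rho=Y$, with the values forced by the brackets.
\end{itemize}
A \emph{run} of loop $i$ is a sequence of valuations of $Z_i$ in which every step is labelled by a piece in $\B_i$ that permits it. An \emph{execution of the chain} is an execution of~\eqref{eq:chain} that performs a run in each loop and meets the prescribed values.

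The executions of a chain can be described by a program. A prescribed value $a$ of $y$ is enforced by a fresh outermost local counter, which receives the same updates as $y$ up to the cut, is then decreased by $a$, and is left alone afterwards. A lower bound on a counter is enforced by subtracting it and adding it back. A lower bound on the number of uses of a piece is a regular condition on the labels. So Lemma~\ref{lem:transl}(b) decides all existence questions below, and witnesses can be found by enumeration.

Suppose that the chain has an execution, and fix one, the \emph{base}. Consider loop $i$. Let $\beta^-,\beta^+\in\N^{Z_i}$ be the valuations of the base when it enters and leaves this loop, and put $F^-=F_{i-1}\cap Z_i$ and $F^+=F_i\cap Z_i$. Every execution of the chain agrees with $\beta^-$ on $F^-$ at the entry, and with $\beta^+$ on $F^+$ at the exit.
\begin{itemize}
\item A \emph{forward pump} is a run from some $a$ to $a+p^-$, where $a=\beta^-$ and $p^-\ge1$ on $F^-$.
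\item A \emph{backward pump} is a run from some $a+p^+$ to $a$, where $a=\beta^+$ and $p^+\ge1$ on $F^+$.
\end{itemize}

\begin{lemma}\label{lem:pump}
If a loop lacks a forward or a backward pump, one can compute a number $N$ with the following property. In every execution of the chain, some counter of $Y\cap Z_i$ is at most $N$ in all valuations of the run of this loop.
\end{lemma}
\begin{proof}
The two cases are symmetric under reversal of time, so assume that there is no forward pump. Put $F=F^-$, and consider the runs whose first valuation agrees with $\beta^-$ on $F$. Let $\Cov\subseteq\N^F$ be the downward closure of the restrictions to $F$ of their last valuations. As there is no pump, $\Cov\ne\N^F$. By Dickson's lemma, $\Cov$ is a finite union of sets of the form $\{x\mid x(y)\le g(y)\text{ for all }y\notin G\}$ with $G\subseteq F$. Let $N$ bound all the numbers $g(y)$.

Suppose that $a\to a'$ is a step, $r\in\N^F$, and $a|_F+r\in\Cov$. Then $a'|_F+r\in\Cov$. Indeed, the counters outside $F$ can be raised at the start of a run, so some run ends above $a+r$, and the step can be appended by monotonicity.

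Now take one of the runs, $a_0,\dots,a_n$. By the last paragraph, we can choose $G_0\subseteq\dots\subseteq G_n\subseteq F$ such that each $G_l$ is maximal with $a_l|_F+\N^{G_l}\subseteq\Cov$. This set is directed, so it lies in one member of the union. By maximality, that member has $G=G_l$. Hence $a_l(y)\le N$ for $y\in F\setminus G_l$. Since $\Cov\ne\N^F$, there is $y\in F\setminus G_n$, and $y$ is at most $N$ throughout the run.

To compute a suitable $N$, try $N=0,1,\dots$ until there is no such run in which every counter of $F$ exceeds $N$ at some point.
\end{proof}

For $R\in\N$, call an execution of the chain \emph{$R$-deep} if each loop $i$ uses each piece of $\B_i$ at least $R$ times, and each counter of $Y\setminus F_i$ is at least $R$ at cut $i$. The core of the proof is the next lemma, which is shown in Sections~\ref{sec:sound} and~\ref{sec:real}.

\begin{lemma}\label{lem:core}
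Suppose that a chain has an execution and that all its loops have both pumps. Then one can compute $R$ and data that make the program of its $R$-deep executions a piece of $P$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:core}: the Set $S$ and Condition (P2)}\label{sec:sound}

We need a version of Carath\'eodory's theorem that keeps the coefficients away from zero.

\begin{lemma}\label{lem:sparse}
Let $x_1,\dots,x_n\in\R^D$ with $D\ge1$, and let $\theta_1,\dots,\theta_n\ge\theta>0$. Then $\sum_l\theta_lx_l$ is a linear combination of at most $2D$ of the vectors $x_l$, with all coefficients at least $\theta/(2D)$.
\end{lemma}
\begin{proof}
Among the $x_l$, choose a basis of their span with maximal volume. By Cramer's rule, every $x_l$ has coordinates in $[-1,1]$ in this basis. Set aside weight $\theta$ on each basis vector. By Carath\'eodory's theorem, the rest of the sum is a nonnegative combination of at most $D$ of the $x_l$. Expand each of its terms with coefficient below $\theta/(2D)$ in the basis. This changes the weight of a basis vector by at most $\theta/2$.
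\end{proof}

\paragraph{The construction.}
Put $U=X\cup Y$, $D=|U|$ and $J=2D+2$. The constant $\Gamma\ge1$ is chosen below. Consider loop $i$, and index the pieces $B_j\in\B_i$ and their data $(b_j,V_j,S_j)$ by $j$. A \emph{load} is a tuple $\ell=(k_j,\xi_{j,t})_{j,\,1\le t\le J}$ with $k_j\in\R$ and $\xi_{j,t}\in V_j$. Its effect is
\[
\eff(\ell)=\sum_jk_jb_j+\sum_{j,t}\xi_{j,t}.
\]
The effects of loads form a rational subspace $W_i\subseteq\R^{Z_i}$. By (P2) for the $B_j$, it contains the effect of every run. In particular it contains $\beta^+-\beta^-$, $p^-$ and $p^+$. A vector $w\ge1$ \emph{supports} $\ell$ if there are \emph{weights} $\theta_{j,t}$ such that, for all $j$ and $t$,
\begin{equation}\label{eq:support}
1/\Gamma\le\theta_{j,t}\le\Gamma k_j,\qquad
(\Gamma w,\ \xi_{j,t}/\theta_{j,t})\in S_j,\qquad
|\xi_{j,t}/\theta_{j,t}|\le\Gamma w .
\end{equation}

Let $L$ be the rational vector space of all tuples $z$ that consist of vectors $r^0,\dots,r^\rho\in\R^U$ and of two loads $\ell^{i,-},\ell^{i,+}$ for each loop $i$, and satisfy
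\[
r^i=0\text{ on }F_i,\qquad r^i=r^{i-1}+\eff(\ell^{i,-})+\eff(\ell^{i,+}).
\]
The vector $r^i$ stands for the excess over the base at cut $i$. Define the linear maps
\[
w^i=r^{i-1}|_{Z_i}+\eff(\ell^{i,-}),\qquad \varphi(z)=(r^\rho-r^0)|_X .
\]
Call $z$ \emph{feasible} if every $r^i$ is at least $1$ outside $F_i$, and every $w^i$ is at least $1$ and supports both $\ell^{i,-}$ and $\ell^{i,+}$. Let $b$ be the effect of the base, let $V=\varphi(L)$, and let
\[
S=\{(m,\varphi(z))\mid z\text{ is feasible and }m\ge r^0|_X\}.
\]
The set $S$ is semialgebraic, and (P1) holds.

\paragraph{Condition (P2).}
In this paragraph $\bigO(1)$ denotes computable bounds that depend on the chain, the base and the pumps, but not on $R$ or $\Gamma$. Take an $R$-deep execution from $v$ to $v'$, and $e\in V$ with $\|e\|\le1$. Raise all counters of $X$ by $R$ throughout the execution. Now every counter outside $F_i$ is at least $R$ at cut $i$.

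Choose $\hat z\in L$ with $\varphi(\hat z)=e$ and $\|\hat z\|=\bigO(1)$, and let $\hat r^i$ be its vectors. Put
\[
r^i=(\text{valuation of the execution at cut }i)-(\text{valuation of the base at cut }i)+\hat r^i .
\]
Then $r^i$ vanishes on $F_i$, and is at least $1$ elsewhere if $R$ is large. Moreover $r^0|_X\le v+R+\bigO(1)$, which determines $C_B$, and $(r^\rho-r^0)|_X=v'-v-b+e$. It remains to find the loads.

Fix a loop $i$. Outside $Z_i$ we have $r^i=r^{i-1}$, so we restrict all vectors to $Z_i$. Let $v_0,\dots,v_n$ be the run of this loop, and let $M$ be its componentwise maximum. Step $l$ uses a piece $B_{j(l)}$ and has an effect $b_{j(l)}+x_l$ with $x_l\in V_{j(l)}$. Choose a list of $D+2$ times, repetitions allowed, that contains $0$, $n$, and for each counter a time at which it is maximal. Let $\bar v$ be the average of the valuations at these times, and let $\theta_l$ be the fraction of the listed times that are at least $l$. Then $(D+2)\bar v\ge M$, both $\theta_l$ and $1-\theta_l$ are at least $1/(D+2)$ for $1\le l\le n$, and
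\[
\bar v-v_0=\sum_l\theta_l\,(b_{j(l)}+x_l),\qquad v_n-\bar v=\sum_l(1-\theta_l)(b_{j(l)}+x_l).
\]
Let $\lambda=1+\|\beta^-\|$, and put
\[
g^-=\lambda p^-,\qquad g^+=-\lambda p^--(\beta^+-\beta^-)+(\hat r^i-\hat r^{i-1}).
\]
Both vectors lie in $W_i$ and have norm $\bigO(1)$. We shall construct loads with
\[
\eff(\ell^{i,-})=\bar v-v_0+g^-,\qquad \eff(\ell^{i,+})=v_n-\bar v+g^+ .
\]
These effects sum to $r^i-r^{i-1}$, as required, and they give $w^i=\bar v-\beta^-+\hat r^{i-1}+\lambda p^-$. On $F^-$ we have $w^i\ge\bar v+1$, by the choice of $\lambda$. Outside $F^-$ we have $\bar v\ge(R-\bigO(1))/(D+2)$, so $w^i\ge\bar v/2+1$ if $R$ is large. Hence, for a large enough $\Gamma$ and all $j$,
\begin{equation}\label{eq:cap}
w^i\ge1\qquad\text{and}\qquad\Gamma w^i\ge M+C_{B_j}+\|b_j\|+1 .
\end{equation}

We construct $\ell^{i,-}$; the other load is obtained in the same way from $1-\theta_l$ and $g^+$. Write $g^-=\sum_j(\mu_jb_j+y_j)$ with $y_j\in V_j$, where $\mu_j$ and $y_j$ are $\bigO(1)$. Let $N_j$ be the sum of the $\theta_l$ with $j(l)=j$. Since the execution is deep, $N_j\ge R/(D+2)$. So for large $R$ we have $N_j\ge\|y_j\|$ and $N_j\ge2|\mu_j|$. For $j(l)=j$ put $x'_l=x_l+y_j/N_j$. By (P2) for $B_j$ and by~\eqref{eq:cap},
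\[
(\Gamma w^i,x'_l)\in S_j\qquad\text{and}\qquad|x'_l|\le\Gamma w^i .
\]
Apply Lemma~\ref{lem:sparse} in dimension $D+1$ to the vectors $(1,x'_l)$ with $j(l)=j$ and their weights $\theta_l$. Split one of the resulting weights evenly to get exactly $J$ terms. This gives indices $l_t$ and weights $\theta_{j,t}\ge1/(J^2(D+2))$ with
\[
\sum_t\theta_{j,t}=N_j,\qquad\sum_t\theta_{j,t}\,x'_{l_t}=\sum_{j(l)=j}\theta_lx_l+y_j .
\]
Put $\xi_{j,t}=\theta_{j,t}x'_{l_t}$ and $k_j=N_j+\mu_j\ge N_j/2$. This load has the required effect, and it satisfies~\eqref{eq:support} if $\Gamma\ge J^2(D+2)$. All the conditions on $R$ and $\Gamma$ are effective, which proves (P2).

\subsection{Proof of Lemma~\ref{lem:core}: Condition (P3)}\label{sec:real}

Let $(m,\delta)$ be a curve in $S$. By (F1) there are a curve $z$ of feasible tuples with $\varphi(z)=\delta$ and $r^0|_X\le m$, and curves of weights witnessing~\eqref{eq:support}. For each load of $z$ and each $j,t$, we obtain a curve $(\Gamma w^i,\xi_{j,t}/\theta_{j,t})$ in $S_j$. Let $\eta_0,c_0,q_0$ be constants that satisfy (P3) for all these curves at once. Call a load or a tuple \emph{integral} if all its coordinates lie in $q_0\Z$.

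From now on, $\bigO(\cdot)$ hides constants that depend only on the objects fixed so far. Fix a scale $\tau$, and put $\kappa=2(\tau+2)^{c_1}$ for a large constant $c_1\ge c_0$. We first show that a load can be executed when the counters are large at both ends.

\begin{lemma}\label{lem:stage}
There are constants $\eta_1>0$, $c_1$ and $C_1$, independent of $\tau$, with the following property. Let $\ell$ be one of the curves $\ell^{i,\pm}$, and let $w=w^i$. Let $h\le\tau$ and $H\ge C_1\kappa$, and let the integral load $\ell'$ be an $(H,\eta_1)$-dilation of $\ell$ at scale $h$. If $a$ is an integer vector and both $a$ and $a+\eff(\ell')$ are at least $C_1\kappa w_h$, then $a\to_{E_i^*}a+\eff(\ell')$.
\end{lemma}
\begin{proof}
Write $\ell'=(k'_j,\xi'_{j,t})=H\ell_h+\sum_{g\le h}\lambda_g\ell_g+e$. Fix $j$ and $t$, and abbreviate the curves $\theta=\theta_{j,t}$ and $x=\xi_{j,t}/\theta_{j,t}$. Put
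\[
\nu=\lceil H\theta_h/\kappa\rceil,\qquad\kappa'=H\theta_h/\nu .
\]
If $C_1\ge\Gamma$, then $H\theta_h\ge\kappa$, and so $\kappa/2\le\kappa'\le\kappa$. Split $\xi'_{j,t}$ into a sum of $\nu$ vectors of the lattice $V_j\cap q_0\Z^{Z_i}$, each within $\bigO(1)$ of $\xi'_{j,t}/\nu$. This is done by splitting its coordinates in a fixed lattice basis evenly. Each summand has the form
\[
x'=\kappa'x_h+\sum_{g\le h}\frac{\lambda_g\theta_g}{\nu}\,x_g+e' .
\]
By~\eqref{eq:growth}, $\sum_g|\lambda_g\theta_g/\nu|=\bigO(\eta_1\kappa')$. Also $\|e'\|\le\eta_1H/\nu+\bigO(1)\le\Gamma\eta_1\kappa'+\bigO(1)$. So if $\eta_1$ is small and $c_1$ is large, $x'$ is a $(\kappa',\eta_0)$-dilation of $x$ at scale $h$, and $\kappa'\ge(h+2)^{c_0}$. By (P3) for $B_j$, the body $E_i$ can be executed with effect $b_j+x'$ from every valuation above $c_0\kappa\Gamma w_h$. By~\eqref{eq:support} and~\eqref{eq:growth}, we have $|b_j+x'|\le\bigO(\kappa)\,w_h$.

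For a fixed $j$, the number of these iterations, summed over $t$, is at most
\[
2J\Gamma H(k_j)_h/\kappa\ \le\ H(k_j)_h/2\ \le\ k'_j .
\]
Here we used that $\kappa$ is large, and~\eqref{eq:dil}, which applies because $k_j\ge\Gamma^{-2}$. Add iterations with effect $b_j$ until there are $k'_j$ in total. By (P1), these can be executed from every valuation above a constant.

The effects of all the iterations sum to $\eff(\ell')$. Order them by (F3). Each intermediate valuation then differs by at most $\bigO(\kappa)\,w_h$ from a point of the segment between $a$ and $a+\eff(\ell')$. It is therefore at least $(C_1-\bigO(1))\kappa w_h$. For large $C_1$, every iteration is enabled when its turn comes.
\end{proof}

\paragraph{Lifting the dilation.}
The integral tuples form a full lattice in $L$. Its image under $\varphi$ is a full lattice in $V$, so it contains $V\cap q\Z^X$ for some $q$. Let $K\ge(\tau+2)^c$, and let $\delta'=K\delta_\tau+\sum_h\lambda_h\delta_h+e$ be a $(K,\eta)$-dilation in $V\cap q\Z^X$. The constants $\eta$ and $c$ are chosen last.

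Since $e\in V$, it has a preimage $\hat z\in L$ of norm $\bigO(\|e\|)$. So $Kz_\tau+\sum_h\lambda_hz_h+\hat z$ is a preimage of $\delta'$. The integral tuples in the kernel of $\varphi$ form a full lattice in this kernel, so there is an integral $z'\in L$ with $\varphi(z')=\delta'$ within distance $\bigO(1)$ of this preimage. It is a $(K,\eta')$-dilation of $z$ at scale $\tau$, where $\eta'=\bigO(\eta+1/K)$. We mark its components by primes. By~\eqref{eq:dil},
\[
r'^{\,i}=0\text{ on }F_i,\qquad r'^{\,i}\ge\tfrac K2r^i_\tau\text{ outside }F_i,\qquad w'^{\,i}\ge\tfrac K2w^i_\tau,\qquad r'^{\,0}|_X\le2Km_\tau .
\]

We construct an execution of~\eqref{eq:chain} that exceeds the base by $r'^{\,i}$ at every cut $i$. The updates $A_i$ are enabled by monotonicity, and the counters of $Y$ are zero at both ends. The execution has effect $b+\delta'$, and it starts below $cKm_\tau$ if $c$ is large. By monotonicity this proves (P3). What remains is to show, for each loop and with all vectors restricted to $Z_i$, that
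\begin{equation}\label{eq:three}
\beta^-+r'^{\,i-1}\ \to_{E_i^*}\ \beta^-+w'^{\,i}\ \to_{E_i^*}\ \beta^++w'^{\,i}\ \to_{E_i^*}\ \beta^++r'^{\,i}.
\end{equation}
The middle part is the run of the base, raised by $w'^{\,i}$.

\paragraph{The first part of~\eqref{eq:three}.}
Abbreviate $r=r^{i-1}$, $w=w^i$, $\ell=\ell^{i,-}$ and $p=p^-$. Then $\eff(\ell)=w-r$. Fix a rational load $\ell_p$ with effect $p$. Let $C_2$ be a large constant, and choose an integer $H$ between $C_2\kappa$ and $2C_2\kappa$ such that $H\ell_p$ is integral. By taking $c$ large, we can make $(\tau+1)H/K$ smaller than any given positive constant, uniformly in $\tau$.

For $0\le h\le\tau$, let $\ell^{(h)}$ be an integral load within $\bigO(1)$ of $H\ell_h$. It is an $(H,\eta_1)$-dilation of $\ell$ at scale $h$, and its effect is $H(w_h-r_h)+\bigO(1)$. Define
\[
a_0=\beta^-+r'+Hp,\qquad a_{h+1}=a_h+\eff(\ell^{(h)}).
\]
Repeating the forward pump $H$ times leads from $\beta^-+r'$ to $a_0$. Each repetition is enabled, because the counters of $F^-$ start at their values in the pump and increase, while the others stay above $K/2-\bigO(H)$. We claim that
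\begin{equation}\label{eq:ladder}
a_h\ \ge\ H+\frac H2\sum_{g<h}w_g\qquad\text{for }0\le h\le\tau+1 .
\end{equation}
The rounding error of $\ell^{(g)}$ is absorbed by $Hw_g/2$, since $w_g\ge1$. On $F^-$ the claim follows from $r=0$ and $p\ge1$. Outside $F^-$ we have $r_\tau\ge1$ and $r'\ge Kr_\tau/2$. By~\eqref{eq:growth}, the terms $Hp$ and $-Hr_g$ subtract at most $\bigO((\tau+1)H)\,r_\tau$ in total, which leaves at least $H$. This proves~\eqref{eq:ladder}.

We have $w_0=\bigO(1)$, and $w_h\le\bigO(1)\,w_{h-1}$ by~\eqref{eq:growth}. So if $C_2$ is large, \eqref{eq:ladder} shows that both $a_h$ and $a_{h+1}$ are at least $C_1\kappa w_h$ for every $h\le\tau$. Lemma~\ref{lem:stage} now gives
\[
a_0\to_{E_i^*}a_1\to_{E_i^*}\dots\to_{E_i^*}a_{\tau+1}.
\]
The remaining load is
\[
\ell^\circ=\ell'-H\ell_p-\sum_{h\le\tau}\ell^{(h)} .
\]
It is integral, and it is a dilation of $\ell$ at scale $\tau$ with factor $K$ and tolerance $\eta'+\bigO((\tau+1)H/K)$. This tolerance is at most $\eta_1$ if $\eta$ is small and $c$ is large. Moreover $a_{\tau+1}+\eff(\ell^\circ)=\beta^-+w'\ge Kw_\tau/2$. So Lemma~\ref{lem:stage}, with $K$ in the place of $H$, gives $a_{\tau+1}\to_{E_i^*}\beta^-+w'$.

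\paragraph{The last part of~\eqref{eq:three}.}
This is the same argument in reverse. Take $r=r^i$ and $\ell=\ell^{i,+}$, so that $\eff(\ell)=r-w$. Let $\ell_p$ be a rational load with effect $-p^+$, and define $H$, $\ell^{(h)}$ and $\ell^\circ$ as before. Put
\[
a_0=\beta^++r'+Hp^+,\qquad a_{h+1}=a_h-\eff(\ell^{(h)}).
\]
The proof of~\eqref{eq:ladder} is unchanged, with $F^+$ for $F^-$. The hypothesis of Lemma~\ref{lem:stage} is symmetric in the two ends. Hence $\ell^\circ$ leads from $\beta^++w'$ to $a_{\tau+1}$, the loads $\ell^{(\tau)},\dots,\ell^{(0)}$ lead on to $a_0$, and $H$ repetitions of the backward pump lead to $\beta^++r'$. This completes the proof of Lemma~\ref{lem:core}.\qed

\subsection{Proof of Theorem~\ref{thm:pieces}}\label{sec:algorithm}

For a program $P$ and a set $I$ of counters, define an ordinal $o(P,I)<\omega^\omega$ by
\begin{gather*}
o(u,I)=0,\qquad o(P;P',I)=o(P+P',I)=\max\{o(P,I),o(P',I)\},\\
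o([P]_y,I)=o(P,I\cup\{y\}),\qquad o(P^*,I)=o(P,I)+\omega^{|I\cap\occ(P)|}.
\end{gather*}
It is nondecreasing in $I$, and depends on $I$ only through $I\cap\occ(P)$. The algorithm is recursive in $o(P,\emptyset)$. The \emph{rank} of a loop $E^*$ in a chain~\eqref{eq:chain} is $o(E^*,Y)$. All loops that we create have rank at most $o(P,\emptyset)$. Since $o(E,\emptyset)<o(E^*,Y)$, we may compute a covering set of pieces for their bodies recursively.

To \emph{unfold} a program, we distribute all choices that are not under a star, and move all brackets that are not under a star to the outside. This gives finitely many programs of the form~\eqref{eq:chain}. Each new loop receives a covering set of pieces of its body, and no counter is fixed at the inner cuts. We begin with the chains obtained by unfolding $P$.

To \emph{replace} a loop of a chain by a program $P'$, we substitute $P'$ and unfold. The other loops keep their pieces and their ranks, and all prescriptions at inner cuts are dropped. The new loops have rank at most $o(P',Y)$.

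Each chain is processed by the first applicable rule.

\smallskip\noindent\textbf{Rule 1.} If the chain has no execution, discard it.

\smallskip\noindent\textbf{Rule 2.} Suppose that some loop $E^*$ lacks a pump, and let $N$ be given by Lemma~\ref{lem:pump}. For $y\in Y\cap\occ(E)$ and $0\le a,a'\le N$, put
\[
E_{a,a'}=[\,y'\mathrel{+}=a;\ E[y'/y];\ y'\mathrel{-}=a'\,]_{y'},
\]
where $E[y'/y]$ is $E$ with $y$ renamed to a fresh counter $y'$. Consider the graph on $\{0,\dots,N\}$ whose edge from $a$ to $a'$ is labelled $E_{a,a'}$. Let $G_{a,a'}$ be a regular expression for its paths from $a$ to $a'$. For all $y$, $a$ and $a'$, create successor chains by replacing $E^*$ with
\[
y\mathrel{-}=a;\ G_{a,a'};\ y\mathrel{+}=a' .
\]
By monotonicity, the relation of this program is contained in $\to_{E^*}$. By Lemma~\ref{lem:pump}, every execution of the chain is matched by an execution of a successor with the same initial and final valuation.

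Let $k=|Y\cap\occ(E)|$. We have $o(E_{a,a'},Y)=o(E,Y)$, and $y\notin\occ(E_{a,a'})$. So for some $h\in\N$,
\[
o(G_{a,a'},Y)\le o(E,Y)+\omega^{k-1}\cdot h<o(E,Y)+\omega^k=o(E^*,Y).
\]
Thus all new loops have smaller rank than the loop they replace.

\smallskip\noindent\textbf{Rule 3.} Otherwise, output the piece given by Lemma~\ref{lem:core}, and let $R$ be its threshold. Create two kinds of successors for the executions that are not $R$-deep.
\begin{itemize}
\item For each cut $i$, each $y\in Y\setminus F_i$ and each $a<R$, fix $y$ to the value $a$ at cut $i$.
\item For each loop $E^*$ with piece set $\B$, each $B\in\B$ and each $a<R$, replace the loop with $E^*;(E;E^*)^a$. The $a+1$ displayed copies of $E^*$ receive the piece set $\B\setminus\{B\}$. The loops that come from unfolding the $a$ copies of $E$ are new, and have smaller rank.
\end{itemize}
The successors of the second kind match the executions that use $B$ exactly $a$ times in this loop.

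\smallskip
In all cases the program of a successor has a relation contained in $\to_P$, and every execution of a chain is matched by an execution of the output piece or of a successor. It remains to show termination. Associate with a chain the multiset of the pairs $(\text{rank},|\B_i|)$ of its loops, where pairs are ordered lexicographically. Rule~2 and the second kind of successor in Rule~3 decrease this multiset in the well-founded multiset order. The first kind preserves it, and decreases the number of pairs $(i,y)$ with $y\in Y\setminus F_i$. Every chain has finitely many successors, so by K\H{o}nig's lemma the process stops. The output pieces then cover $\to_P$.\qed

\section{Related Work}

\noindent{\em Results on VASS.}
For ordinary VASS whose counters all start at $n$, the results of~\cite{BCKNV17,BCKNVZ18,Ler18,Zul20,AK21} are sharper than ours. They give $\Theta(n^k)$ or $2^{\Omega(n)}$, with much lower computational complexity. Example~\ref{ex:three} shows that neither growth statement extends to nested VASS. The Grzegorczyk level of a VASS is determined in~\cite{KLV20}. Extensions to games and to Markov decision processes are studied in~\cite{KLV20,AK21,Ajd26}; there, too, counters are only incremented and decremented.

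\smallskip\noindent{\em Other complete analyses.}
Colcombet, Daviaud and Zuleger~\cite{CDZ14} showed that terminating size-change systems have complexity $\Theta(n^\alpha)$ for a computable rational $\alpha$. Those systems have no increments. Polynomial growth is decidable for the loop programs of Ben-Amram, Jones and Kristiansen~\cite{BJK08}, and tight bounds were obtained in~\cite{BH20}. That language has unrestricted assignments but no decrements, so it cannot express a budget shared between loops. Both models are incomparable with ours.

\smallskip\noindent{\em Difference constraints.}
Ben-Amram~\cite{BA08} proved termination decidable for deterministic difference constraints between variables. The bound analysis of~\cite{SZV15} is sound but incomplete. Corollary~\ref{cor:dcp} answers the question raised there for nested programs, at the level of polynomial degrees.

\smallskip\noindent{\em Nested zero tests and the techniques used.}
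Reachability with nested zero tests was shown decidable by Reinhardt~\cite{Rei08}, and was analyzed further by Guttenberg, Czerwi\'nski and Lasota~\cite{GCL25}. We use this result as a black box, and the view of such systems as nested monotone relations comes from these works. The refinement of chains by rare transitions, small boundary values and missing pumps follows the pattern of the reachability algorithms for VASS~\cite{Mayr84,Kos82}. Lemma~\ref{lem:pump} is a variant of the Karp--Miller argument~\cite{KM69}. The maximal-volume basis in Lemma~\ref{lem:sparse} is known as a barycentric spanner~\cite{AwK08}, and reordering by the Steinitz lemma is a standard tool in integer programming~\cite{EW20}. What we add is the quantitative part: the semialgebraic sets of Definition~\ref{def:piece} and their execution along curves.

\section{Conclusion}

We have shown that a complete analysis of polynomial complexity remains possible when VASS are extended with nested zero tests, resets and copying, and when only some counters receive the input. The degree is always rational and computable, and every rational degree from $1$ upwards occurs.

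We do not determine the exact logarithmic factor in case~(B), nor the growth within case~(C). It would also be useful to identify subclasses, for instance without tests and with few nested blocks, for which the degree can be computed efficiently.

\end{document}
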